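\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\Fp{\overline{\mathbb F}_p}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\h{\mathfrak h}
\newcommand\one{\mathbf 1}
\newcommand\CH{\mathrm{CH}}
\newcommand\DCH{\mathrm{DCH}}
\newcommand\NS{\mathrm{NS}}
\newcommand\alg{\mathrm{alg}}
\newcommand\cris{\mathrm{cris}}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
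\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Pic{Pic}

\begin{document}

\title[Supersingular moduli spaces of sheaves]{A short proof of the Fu--Li theorems on supersingular moduli spaces of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Li proved that, under a coprimality condition, smooth moduli spaces of sheaves on a supersingular K3 surface are birational to Hilbert schemes of points and have Tate motives. They also proved the analogue for abelian surfaces. We give a single short proof of both theorems, in every positive characteristic.

Two transvections bring the Mukai vector to rank one, so that one lifting to characteristic zero suffices. The birational map is obtained without elliptic fibrations, Fourier--Mukai partners or the classification of supersingular lattices. In the abelian case, the multiplicative splitting of the Chow ring is given by Galois invariants.
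\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the two main theorems of Fu and Li \cite{FL}.

\subsection{Supersingular symplectic varieties}
Let $k$ be an algebraically closed field of characteristic $p>0$. We use the terminology of \cite{FL}. A connected smooth projective variety $X$ is \emph{symplectic} if it is simply connected and carries a closed nondegenerate $2$-form. It is \emph{irreducible symplectic} if moreover $h^0(X,\Omega^2_X)=1$. It is \emph{$2^{nd}$-Artin supersingular} if all slopes of $H^2_\cris(X/W)$ equal $1$. For K3 and abelian surfaces this is the usual supersingularity.

Fu and Li conjecture that a $2^{nd}$-Artin supersingular symplectic variety is unirational, and that its motive is a summand of the motive of a supersingular abelian variety. Their \emph{supersingular Bloch--Beilinson--Beauville conjecture} predicts the following properties.
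\begin{enumerate}
\item[(B1)] Algebraic and numerical equivalence agree on $\CH^*(X)_\QQ$.
\item[(B2)] For each $i$ there is a universal regular homomorphism $\CH^i(X)_\alg\to Ab^i(k)$. It is surjective with finite kernel, and $Ab^i$ is a supersingular abelian variety of dimension $b_{2i-1}(X)/2$.
\item[(B3)] $\CH^*(X)_\QQ=\DCH^*(X)\oplus\CH^*(X)_{\alg,\QQ}$ for a graded subalgebra $\DCH^*(X)$ containing the Chern classes of $X$.
\item[(B4)] The product of any two elements of $\CH^*(X)_\alg$ is zero.
\end{enumerate}
Here a homomorphism to an abelian variety is \emph{regular} if it turns algebraic families of cycles into morphisms.

\subsection{Main results}
Let $T$ be a K3 or abelian surface. A Mukai vector is an element $v=(r,c,s)$ of $\ZZ\oplus\NS(T)\oplus\ZZ$. Its rank is $r$ and its square is $v^2=c^2-2rs$. For $x\in\NS(T)$, let $\dv(x)\geq0$ be the generator of the ideal $x\cdot\NS(T)$. We call $v$ \emph{coprime to $p$} if $p\nmid\gcd(r,\dv(c),s)$. Let $M_H(v)$ be the moduli space of sheaves of class $v$ that are Gieseker semistable for an ample class $H$. For $v$ primitive, $H$ is \emph{general} if all these sheaves are stable.

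\begin{theorem}[{\cite[Theorem 1.3]{FL}}]\label{main1}
Let $S$ be a K3 surface over $k$. Let $v=(r,c,s)$ be primitive and coprime to $p$, with $r>0$ and $v^2=2n-2\geq0$. Let $H$ be general and $X=M_H(v)$.
\begin{enumerate}[$(i)$]
\item $X$ is symplectic of dimension $2n$ and deformation equivalent to $S^{[n]}$. It is $2^{nd}$-Artin supersingular exactly when $S$ is supersingular.
\item In that case $X$ is irreducible symplectic and birational to $S^{[n]}$. Hence it is unirational if $S$ is.
\item In that case the motive $\h(X)$ is of Tate type. Thus $\CH^*(X)_\QQ=\overline\CH{}^*(X)_\QQ$, properties \textup{(B1)--(B4)} hold, and the cycle class maps $\CH^*(X)_K\to H^*_\cris(X/W)_K$ and $\CH^*(X)_{\QQ_\ell}\to H^*(X,\QQ_\ell)$, $\ell\neq p$, are isomorphisms.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{FL}}]\label{main2}
Let $A$ be an abelian surface over $k$. Let $v=(r,c,s)$ be primitive, with $r>0$, $v^2=2n+2\geq4$ and $p\nmid n+1$. Let $H$ be general and let $X$ be a fiber of the Albanese morphism of $M_H(v)$.
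\begin{enumerate}[$(i)$]
\item $X$ is symplectic of dimension $2n$ and deformation equivalent to the generalized Kummer variety $K_n(A)$. It is $2^{nd}$-Artin supersingular exactly when $A$ is supersingular.
\item In that case $X$ is irreducible symplectic and birational to $K_n(A)$.
\item In that case $X$ is rationally chain connected, $\h(X)$ is a summand of the motive of a supersingular abelian variety, and \textup{(B1)--(B4)} hold. Moreover $X$ is fully Shioda supersingular: its even rational crystalline cohomology is spanned by cycles, and a correspondence identifies each odd group with $H^1$ of a supersingular abelian variety.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{Ch16,FL}, deformations in mixed characteristic are allowed. Generality of $H$, which is what ensures smoothness, is assumed in all three parts. It is not automatic on supersingular surfaces: if $D\cdot H=0$ and $Z$ has length $-D^2/2$, then $\cO(D)\oplus I_Z$ is strictly semistable. The statement of Theorem \ref{main2} in \cite{FL} also allows $v^2=2$. Then $X$ is a point, so the equivalence in $(i)$ must be dropped and the rest is trivial.
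\end{remark}

\subsection{Method and earlier work}
Fu and Li construct the birational maps as follows. Using the explicit list of supersingular N\'eron--Severi lattices, they modify $v$ until it is adapted to an elliptic fibration. They lift these modifications one at a time, and then apply Bridgeland's theorem on elliptic surfaces. The result is the Hilbert scheme of a Fourier--Mukai partner, which for K3 surfaces is identified with $S$ by \cite{LO}. For abelian surfaces they obtain $K_n(A')$ for some $A'$. Li and Zou \cite{LZ} later proved $A'\simeq A$ in odd characteristic, by a derived Torelli theorem.

We replace these steps by Proposition \ref{prop:key}: two Eichler transvections \cite{Ei} bring $v$ to rank one. This amounts to representing one integer by the quadratic form on $\NS(T)$, which is a local question. Only four divisor classes are involved, or three in the abelian case. They lift simultaneously, and the surface never changes.

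The second simplification concerns (B3), which \cite{FL} deduces from the theory of distinguished cycles of O'Sullivan and Fu--Vial \cite{FV}. We observe that $K_n(A)$ lies in a smooth family over $\PP^1_{\Fp}$, and take the Galois-invariant cycles for $\DCH^*$ (Proposition \ref{prop:section}).

The framework of lifting and specializing comes from Charles \cite{Ch16} and from \cite{FL}, and we rely on the same theory of moduli spaces over $\mathbb C$. Other borrowed arguments are credited where they occur. No result of \cite{FL} is assumed. Lifting a sublattice of small rank is also the method of Fu--Huang--Li \cite{FHL}. They treat varieties not given as moduli spaces, for $p>\dim X$, by classifying their N\'eron--Severi lattices. Finally, Zou \cite{Zou} has recently shown that $S$ is unirational if its Artin invariant is at most $9$. We do not use this.

\medskip
\noindent\textbf{Conventions:} We write $W=W(k)$ and $K=W[1/p]$. Motives are Chow motives with rational coefficients, and $\overline\CH$ denotes cycles modulo numerical equivalence. The two theorems are proved together: $(T,Y)$ stands for $(S,S^{[n]})$ or $(A,K_n(A))$, and $v,H,X$ are as in the corresponding theorem. We may and do take $H$ primitive.

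\section{Mukai vectors on supersingular surfaces}\label{sec:lattice}

In this section $T$ is supersingular, $\Lambda=\NS(T)$ and $q(x)=x^2/2$. The even lattice $\Lambda$ is indefinite of rank $b_2(T)$. For K3 surfaces this is the Tate conjecture \cite{Ma,Ch13,MP,KM}.

\subsection{Local properties of the N\'eron--Severi lattice}
Fix a supersingular elliptic curve $E$ over $\Fp$. The subgroups $\alpha_p\subset E^2$ are parametrized by $\PP^1$, and the quotients $E^2/\alpha_p$ form an abelian scheme
\begin{equation}\label{eq:MB}
\cA\longrightarrow\PP^1_{\Fp}.
\end{equation}
Every supersingular abelian surface over $k$ is a fiber $\cA_t$ with $t\in\PP^1(k)$ \cite{Oo75,MB}.

\begin{lemma}\label{lem:local}
\begin{enumerate}[\upshape(a)]
\item $\Lambda\otimes\ZZ_\ell$ is unimodular for $\ell\ne p$.
\item $q\colon\Lambda\otimes\ZZ_\ell\to\ZZ_\ell$ is surjective for every prime $\ell$, including $p$.
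\item If $x\in\Lambda$ and $p\mid\dv(x)$, then $p\mid q(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Kummer sequence gives $\Lambda\otimes\ZZ_\ell=H^2(T,\ZZ_\ell(1))$, so (a) is Poincar\'e duality. By reduction modulo $\ell$ and Hensel's lemma, an even unimodular $\ZZ_\ell$-lattice represents all units if its rank is at least $2$. It contains a hyperbolic plane $U$ if its rank is at least $3$. This proves (b) for $\ell\neq p$.

We claim that $\Lambda\otimes\ZZ_p$ has a sublattice of finite index $\Lambda_0\oplus\Lambda_1(p)$, with $\Lambda_0,\Lambda_1$ even unimodular of rank at least $2$. Then $q$ represents $u$ and $pu$ for every unit $u$, which gives (b). If $p\mid\dv(x)$, then $x/p$ lies in the dual of this sublattice. So $x\in p\Lambda_0\oplus\Lambda_1(p)$, which gives (c).

For a K3 surface, $\Lambda\otimes\ZZ_p$ itself has this form, with $\Lambda_1$ of rank $2\sigma$, where $1\le\sigma\le10$ is the Artin invariant \cite{Ar,RS78}. Now let $T=E^2/\alpha_p$. We have $\NS(E^2)=U\oplus(\End E,-\deg)$. Let $\mathfrak p\subset\End E$ be the ideal of inseparable endomorphisms. If a line bundle $L$ has class in $pU\oplus\mathfrak p$, then $\phi_L$ kills $\alpha_p\times\alpha_p$. Theta groups over group schemes of prime order are commutative, so $L$ descends to $T$ \cite[\S\,23]{Mum}. Pullback multiplies $q$ by $p$, hence $\Lambda\supset U(p)\oplus(\mathfrak p,-\deg/p)$. Finally, $\mathfrak p\otimes\ZZ_p=\ZZ_{p^2}\Pi\oplus p\ZZ_{p^2}$ with $\Pi^2=p$. So over $\ZZ_p$ the second summand is $N\oplus N(-p)$, where $N$ is the norm form of $\ZZ_{p^2}$.
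\end{proof}

\subsection{Reduction to rank one}
For $L\in\Lambda$, define two isometries of the Mukai lattice:
\begin{align*}
e^L(r,c,s)&=(r,\ c+rL,\ s+c\cdot L+rq(L)),\\
e_L(r,c,s)&=(r+c\cdot L+sq(L),\ c+sL,\ s).
\end{align*}
On any K3 or abelian surface, both are induced by autoequivalences of the derived category. The first comes from tensoring with $L$. The second comes from conjugating a line bundle twist by the spherical twist in $\cO_S$, respectively by the Fourier transform $\mathrm D^b(A)\to\mathrm D^b(\widehat A)$. Indeed, these two functors exchange $r$ and $s$ up to sign.

We use the following classical form of strong approximation.

\begin{theorem}[{\cite[Chapter 9, Theorem 1.5]{Ca}}]\label{thm:Cassels}
Let $\Lambda$ be an indefinite even lattice of rank at least $4$, and $a$ a nonzero integer. Suppose that for each prime $\ell$ we are given $x_\ell\in\Lambda\otimes\ZZ_\ell$ with $q(x_\ell)=a$. Then $q(x)=a$ for some $x\in\Lambda$, which can be taken arbitrarily close to $x_\ell$ for finitely many prescribed $\ell$.
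\end{theorem}

\begin{proposition}\label{prop:key}
There are $D,L\in\Lambda$ such that $e_Le^D(v)$ has rank one. In the abelian case one can take $D\in\ZZ H$.
\end{proposition}

\begin{proof}
We may assume $v\neq(1,0,0)$. Put $d=\gcd(\dv(c),s)$. In the abelian case $p\nmid d$, by Lemma \ref{lem:local}(c) and the equality $n+1=q(c)-rs$. In both cases $\gcd(r,d)=1$, the primes $\ell\neq p$ being excluded by Lemma \ref{lem:local}(a) and the primitivity of $v$.

\smallskip
\noindent\textbf{Step 1.} \emph{We find $D$ such that $e^D(v)=(r,c',s')$ satisfies $s'>0$ and $\gcd(\dv(c'),s')=1$.}

First choose $h\in\Lambda$ with $h^2>0$ and $\gcd(\dv(h),d)=1$. In the abelian case take $h=H$, for which $\dv(H)$ is a power of $p$. In the K3 case, the vectors with $p\nmid\dv(h)$ form a nonempty union of cosets of $p\Lambda$, by (b) and (c). So every open cone contains a primitive such vector, and it has $\dv(h)=1$ by (a). If $v^2=0$, then $c\neq0$, and we also arrange that $c\notin\QQ h$.

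Take $D=mh$. There is an integer $N\neq0$, independent of $m$, which is divisible by $\gcd(\dv(c'),s')$. If $v^2\ne0$, take $N=v^2=c'^2-2rs'$. Otherwise take $N=c\cdot y=c'\cdot y$ for some $y\in h^\perp$ with $c\cdot y\neq0$.

Choose $m$ so large that $s'>0$, and such that a prime $\ell\mid N$ divides $m$ exactly when $\ell\nmid d$. Let $\ell\mid N$. If $\ell\nmid d$, then $(c',s')\equiv(c,s)$ modulo $\ell$, so $\ell$ does not divide both $\dv(c')$ and $s'$. If $\ell\mid d$, then $\ell\mid\dv(c)$ and $\ell\nmid rm\dv(h)$, so $\ell\nmid\dv(c+rmh)=\dv(c')$.

\smallskip
\noindent\textbf{Step 2.} \emph{We solve $P(L):=r+c'\cdot L+s'q(L)-1=0$.}

Put $a=s'+v^2/2>0$. Since $q(c')=v^2/2+rs'$, we have
\[
s'P(L)=q(c'+s'L)-a.
\]
So we need $x\in\Lambda$ with $q(x)=a$ and $x\equiv c'$ modulo $s'\Lambda$. If $\ell\mid s'$, then $P$ is a nonconstant affine function modulo $\ell$. By Hensel's lemma it has a zero $L_\ell\in\Lambda\otimes\ZZ_\ell$, and we put $x_\ell=c'+s'L_\ell$. If $\ell\nmid s'$, Lemma \ref{lem:local}(b) provides $x_\ell$ with $q(x_\ell)=a$. Now apply Theorem \ref{thm:Cassels}, approximating at the primes dividing $s'$.
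\end{proof}

\section{Moduli spaces of stable sheaves in mixed characteristic}

In this section $T$ need not be supersingular. A \emph{lift} of $T$ is a smooth projective model $\cT$ over a discrete valuation ring $R$ finite over $W$, with special fiber $T$. In the abelian case it is an abelian scheme. We write $\bar\eta$ for the geometric generic point, and replace $R$ by finite extensions when needed. Results over $\mathbb C$ apply over $\bar\eta$ by the Lefschetz principle.

\subsection{Lifting surfaces with line bundles}

\begin{proposition}\label{prop:lift}
Given four classes in $\NS(S)$, respectively three classes in $\NS(A)$, of which the first is ample, there is a lift to which they all extend.
\end{proposition}

\begin{proof}
For K3 surfaces this holds for up to ten classes, by \cite[Appendix A]{LO} and \cite[Proposition 1.5]{Ch16}. For abelian surfaces we adapt the dimension count of \cite{LO}, which is used for two classes in \cite[\S\,6.1]{FL}.

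Consider the moduli scheme over $W$ of abelian surfaces $B$ with a prime-to-$p$ level structure and three symmetric homomorphisms $\lambda_i\colon B\to\widehat B$, where $\lambda_1$ is a polarization. It is locally of finite type. Its complete local ring at the given point is a quotient of $W[[t_1,\dots,t_4]]$ by three equations \cite[\S\S\,2.2--2.3]{Oo71}. So an irreducible component $Z$ through this point has dimension at least $2$. It suffices to show that $Z$ dominates $\operatorname{Spec}W$. For then some $R$-point passes through the given point, and over the strictly henselian ring $R$ each $\lambda_i$ comes from a line bundle.

Suppose that $Z$ lies in characteristic $p$, and let $(B,\lambda_i)$ be its geometric generic point. If $B$ were supersingular, then by \eqref{eq:MB} this point would be defined over a field of transcendence degree at most $1$ over $k$. This contradicts $\dim Z\geq2$. Hence $B[p^\infty]$ is the product of an \'etale group, a multiplicative group, and at most one copy of $E[p^\infty]$. Lift each factor, the last by lifting $E$. The $\lambda_i$ lift on the first two factors by rigidity. On the last they are $\ZZ_p$-multiples of the principal polarization, since the Rosati involution of $\End(E)\otimes\ZZ_p$ fixes only $\ZZ_p$. So they lift there too. By the theorems of Serre--Tate and Grothendieck, $(B,\lambda_i)$ lifts to characteristic zero. This is impossible for the generic point of a component lying in characteristic $p$.
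\end{proof}

\subsection{Results in characteristic zero}

\begin{theorem}\label{thm:C}
Let $T$ be a complex projective K3 or abelian surface. Let $v$ be primitive of positive rank with $v^2\geq0$, respectively $v^2\geq4$, and let $H$ be general. Define $n,X,Y$ as before.
\begin{enumerate}[\upshape(a)]
\item $X$ is irreducible symplectic and deformation equivalent to $Y$. Its symplectic form is given by the trace pairing on $\Ext^1(F,F)$.
\item In the abelian case, let $G=T\times\widehat T$ act on $M_H(v)$ by translating and tensoring. The Albanese morphism is a map $a\colon M_H(v)\to G$ with $a(g\cdot F)=a(F)+\psi(g)$, where $\psi$ is an isogeny through which multiplication by $n+1$ factors.
\item If an autoequivalence of $\mathrm D^b(T)$ sends $v$ to $(1,0,-v^2/2)$, then $X$ is birational to $Y$.
\end{enumerate}
\end{theorem}

For (a) see \cite{Mu84,Mu87,OG,Hu,Yo01}, and for (b) see \cite[\S\,4]{Yo01}. For K3 surfaces, (c) is \cite[Corollary 1.3]{BM}. When $v^2=0$ it also follows from the Torelli theorem and Mukai's isometry $H^2(X,\ZZ)\simeq v^\perp/\ZZ v$. For abelian surfaces, the main theorem of \cite{Yo09} gives a birational map from $M_H(v)$ to $\widehat T\times T^{[n+1]}$, which we restrict to general Albanese fibers.

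These results are often stated for $H$ in an open chamber of the ample cone. For any general $H$, the space $M_H(v)$ is a Bridgeland moduli space near the large volume limit, with no strictly semistable objects. The same statements hold for such spaces, whose birational type is independent of the stability condition. See \cite[Theorem 1.1]{BM} for K3 surfaces, and \cite[\S\S\,2, 4]{MYY}, \cite{YY}, \cite[\S\,1.4]{Yo16} for abelian surfaces.

\subsection{The relative moduli space}
The constructions in the next proof follow \cite[\S\,2]{Ch16} and \cite[\S\,6.3]{FL}.

\begin{proposition}\label{prop:family}
Let $\cT/R$ be a lift to which $H$ and $c$ extend. Then $X$ is the special fiber of a smooth projective scheme $\cX/R$, where $\cX_{\bar\eta}$ is the corresponding variety for $(\cT_{\bar\eta},v,H)$. Moreover $X$ is symplectic, and it is $2^{nd}$-Artin supersingular if and only if $T$ is supersingular.
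\end{proposition}

\begin{proof}
The relative moduli space $\cM$ of semistable sheaves is projective over $R$ \cite{La}. Its strictly semistable locus is closed and misses the special fiber, so it is empty. Thus $H$ is general on $\cT_{\bar\eta}$, and the special fiber is $M_H(v)$. It is nonempty by Theorem \ref{thm:C}(a) and properness.

For $F$ stable, the trace $\Ext^2(F,F)\to H^2(T,\cO_T)$ is bijective by Serre duality. It sends the obstruction to deforming $F$ to the obstruction for $\det F$. The latter vanishes, because the component of $\Pic_{\cT/R}$ defined by $c$ is smooth over $R$. Hence $\cM$ is smooth over $R$. The trace pairing $\omega$ on its relative tangent bundle is perfect by Serre duality. It is alternating and closed on the generic fiber, hence everywhere. In the K3 case put $\cX=\cM$.

In the abelian case put $\cG=\cT\times_R\widehat\cT$. By the N\'eron mapping property, the maps of Theorem \ref{thm:C}(b) extend to $a\colon\cM\to\cG$ and $\psi\colon\cG\to\cG$. The isogeny $\psi$ is \'etale because $p\nmid n+1$. Put $\cX=a^{-1}(0)$. The action map $\cX\times_R\cG\to\cM$ is the base change of $\psi$ along $a$. So it is \'etale, and $\cX$ and $a$ are smooth. The pullback of $\omega$ has no component in $\Omega^1_{\cX/R}\boxtimes\Omega^1_{\cG/R}$, since $\cX_{\bar\eta}$ has no $1$-forms. Therefore $\omega|_\cX$ is nondegenerate.

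In both cases the special fiber of $\cX$ is connected and simply connected, by specialization from $\cX_{\bar\eta}$. So it is symplectic. In the abelian case, the fibers of $a_k$ therefore have no nonconstant maps to abelian varieties. Hence $a_k$ is the Albanese morphism of $M_H(v)$, and $\cX_k=X$.

Finally, let $\gamma$ be the class $\mathrm{ch}_2$ of a quasi-universal sheaf on $\cT\times_R\cX$. In characteristic zero it sends a nonzero $2$-form on the surface to a nonzero multiple of $\omega$ \cite[Chapter 10]{HL}. When $h^{2,0}=1$, the rational Hodge structure $H^2/\NS$ is irreducible. So $\gamma$ induces an isomorphism between these quotients for $\cT_{\bar\eta}$ and $\cX_{\bar\eta}$. By the comparison of de Rham and crystalline cohomology \cite{BO}, the morphism of isocrystals
\[
\gamma_*\colon H^2_\cris(T/W)_K\longrightarrow H^2_\cris(X/W)_K
\]
is an isomorphism modulo subspaces spanned by divisor classes. These subspaces have slope $1$, which proves the last assertion.
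\end{proof}

Applied to the vector $(1,0,-v^2/2)$, the proposition shows that $\cY=\cT^{[n]}$, respectively $\cY=K_n(\cT)$, is a smooth projective model of $Y$.

\subsection{Proof of Theorems \ref{main1}$(i)$ and \ref{main2}$(i)$}
Lift $H$ and $c$ by Proposition \ref{prop:lift}, and apply Proposition \ref{prop:family}. The varieties $X$ and $Y$ are deformation equivalent because $\cX_{\bar\eta}$ and $\cY_{\bar\eta}$ are.\qed

\section{Birational geometry in the supersingular case}

From now on $T$ is supersingular.

\subsection{Comparison with Hilbert schemes and Kummer varieties}

\begin{proposition}\label{prop:bir}
\begin{enumerate}[\upshape(a)]
\item $X$ is birational to $Y$.
\item There is an isomorphism $\h(X)\simeq\h(Y)$ which induces an isomorphism of rational Chow rings preserving Chern classes.
\item $\h(Y)$ is a summand of a finite sum of Tate twists of motives $\h(T^j)$.
\end{enumerate}
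\end{proposition}

\begin{proof}
Take $D,L$ as in Proposition \ref{prop:key}, and write $e_Le^D(v)=(1,c'',s'')$. By Proposition \ref{prop:lift} there is a lift $\cT$ to which $H,c,D,L$ extend; in the abelian case we use that $D\in\ZZ H$. The class $c''$ is a combination of these. So $e^{-c''}e_Le^D$ is induced by an autoequivalence of $\mathrm D^b(\cT_{\bar\eta})$, and it sends $v$ to $(1,0,-v^2/2)$. By Theorem \ref{thm:C}(c), $\cX_{\bar\eta}$ and $\cY_{\bar\eta}$ are birational.

In smooth projective families, birationality passes to the special fibers when these are not ruled \cite[Theorem 1]{MM}. Since $X$ and $Y$ have trivial canonical bundle, this proves (a).

By Rie\ss\ \cite[\S\,3.3 and Lemma 4.4]{Ri}, birational irreducible symplectic varieties in characteristic zero are related by an invertible correspondence that respects small diagonals and Chern classes. This gives (b) over $\bar\eta$. Statement (c) over $\bar\eta$ follows from the decompositions in \cite{dCM02} for Hilbert schemes and in \cite{dCM04,Xu} for generalized Kummer varieties. Both statements are identities between correspondences, so they specialize \cite[\S\,20.3]{Ful}.
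\end{proof}

\subsection{Two-forms}
In the abelian case, let $B=\{(x_0,\dots,x_n)\in A^{n+1}\mid\sum x_i=0\}$. The natural rational map $f\colon B\dashrightarrow K_n(A)$ is $\mathfrak S_{n+1}$-invariant and generically \'etale.

\begin{lemma}\label{lem:forms}
We have $h^0(Y,\Omega^2_Y)\leq1$.
\end{lemma}

\begin{proof}
In the K3 case, pullback embeds $H^0(Y,\Omega^2)$ in $H^0(S^n,\Omega^2)^{\mathfrak S_n}$. This is a line because $H^0(S,\Omega^1)=0$ \cite{RS83}.

In the abelian case, $f^*$ embeds $H^0(Y,\Omega^2)$ in the space of invariant alternating forms on $\operatorname{Lie}B=V\otimes P$. Here $V=\operatorname{Lie}A$, and $P\subset\bigoplus_{i=0}^nk\epsilon_i$ is the hyperplane of vectors with sum zero. As $p\nmid n+1$, the representation $P$ is irreducible and the dot product $b$ on it is nondegenerate. So each such form is $\beta\otimes b$ for a bilinear form $\beta$ on the plane $V$. It suffices to show that $\beta(u,u)=0$ for general $u\in V$.

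If $p\neq2$, evaluate on $u\otimes(\epsilon_0-\epsilon_1)$ in both arguments. If $p=2$, then $n\geq2$. Blow up $B$ along $\{x_0=x_1\}$. The map $f$ is defined at a general point $\xi$ of the exceptional divisor, and $\tau=(01)$ fixes $\xi$. If $\xi$ has normal direction $u$, then $z=u\otimes(\epsilon_0-\epsilon_2)$ lifts to a tangent vector $\tilde z$ at $\xi$. The vectors $\tilde z$ and $\tau\tilde z$ have the same image under $df$. Hence $0=(\beta\otimes b)(z,\tau z)=\beta(u,u)$.
\end{proof}

\subsection{Rational curves}
We use the chains of Kummer surfaces from \cite[\S\,6.2]{FL}. Choosing their junctions in general position lets us work directly on $X$.

\begin{proposition}\label{prop:RCC}
In the abelian case, $X$ is rationally chain connected.
\end{proposition}

\begin{proof}
We may take $k$ uncountable, and it suffices to join two general points \cite[IV.3]{Ko}. Let $g\colon B\dashrightarrow X$ be the composite of $f$ with a birational map $Y\dashrightarrow X$. For $x,y\in B$ and $0\le j\le n$, let $z^j\in B$ be the point whose coordinates $1,\dots,n$ are $y_1,\dots,y_j,x_{j+1},\dots,x_n$. For general $(x,y)$, the map $g$ is defined at every $z^j$.

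The points $z^{j-1}$ and $z^j$ differ only in the coordinates $0$ and $j$, whose sum is the same, say $2a$. Letting these two coordinates be $(a+t,a-t)$ gives a copy of $A$ through both points. On it, $g$ factors through $A/\pm1$. This surface is unirational, by \cite{Sh} for $p\neq2$ and \cite{Ka} for $p=2$. It is therefore the image of a smooth projective rational surface, so any two of its points lie on an irreducible rational curve. Hence $g(z^{j-1})$ and $g(z^j)$ coincide or lie on a rational curve. These curves join $g(x)$ to $g(y)$.
\end{proof}

\subsection{Proof of Theorems \ref{main1}$(ii)$ and \ref{main2}$(ii)$}
The birationality is Proposition \ref{prop:bir}(a). The number $h^0(\Omega^2)$ is a birational invariant, so $X$ is irreducible symplectic by Lemma \ref{lem:forms}. In the K3 case $S^n$ dominates $X$, which gives the assertion on unirationality.\qed

\section{Algebraic cycles and motives}

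\subsection{The motive of a supersingular K3 surface}
The next result is due to Fakhruddin \cite{Fa} for $p\geq5$, and is obtained in \cite{FL} through twisted derived equivalences. The classical argument with Jacobian fibrations (\emph{cf.}~\cite{Ar,BKL,Fa}) is enough.

\begin{lemma}\label{lem:K3}
The motive $\h(S)$ is of Tate type.
\end{lemma}

\begin{proof}
By \cite{KMP}, it suffices to prove that $\CH_0(S)_\QQ=\QQ$ over every algebraically closed field. This is clear when $S$ is unirational. That is the case if $p=2$ \cite{RS78}. It is also the case if $p$ is odd and $\sigma\leq2$, for then $S$ is a Kummer surface \cite[Theorem 7.10]{Og} and \cite{Sh} applies. We argue by induction on $\sigma\geq3$.

In the notation of the proof of Lemma \ref{lem:local}, $\Lambda_1$ contains a primitive isotropic vector. The quadric $q=0$ has a rational point by Meyer's theorem, so its rational points are $p$-adically dense. Hence there is a primitive isotropic $\varphi\in\Lambda$ with $\dv(\varphi)=p$. After reflections in $(-2)$-curves and a sign change, $\varphi$ is the fiber class of a genus one fibration. If it is quasi-elliptic, then $S$ is unirational \cite{RS83}. Otherwise its Jacobian $J$ is a supersingular K3 surface with the same singular fibers \cite{Ar}.

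The lattice $\varphi^\perp/\ZZ\varphi$ is an extension of the Mordell--Weil group of $J$ by the root lattice of the singular fibers. The form induced on the former by orthogonal projection is minus the N\'eron--Tate pairing. The corresponding lattice for $J$ has the same description, hence the same discriminant. This reads $p^{2\sigma}/\dv(\varphi)^2=p^{2\sigma(J)}$. So $\sigma(J)=\sigma-1$, and $\CH_0(J)_\QQ=\QQ$.

A multisection $C$ of degree $m$ gives a dominant map $\pi\colon S\dashrightarrow J$, $x\mapsto\cO(mx-C)$. Points of a smooth fiber with the same image differ by torsion. So $\pi^*\pi_*=m^2$ on $\CH_0(S)_\QQ$, and $\pi_*$ is injective.
\end{proof}

\subsection{Supersingular abelian motives}
The following facts are found in \cite{Fa} and \cite[\S\,2.4]{FL}. We include a proof.

\begin{lemma}\label{lem:ab}
Let $Z$ be a smooth projective variety with Betti numbers $b_i$. Suppose that $\h(Z)$ is a summand of a finite sum of Tate twists of motives $\h(E^j)$. Then
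\begin{equation}\label{eq:dec}
\h(Z)\simeq\bigoplus_i\one(-i)^{\oplus b_{2i}}\oplus\bigoplus_i\h^1(E)(-i)^{\oplus b_{2i+1}/2},
\end{equation}
and $Z$ satisfies \textup{(B1)}, \textup{(B2)} and \textup{(B4)}.
\end{lemma}

\begin{proof}
As $\End E$ has rank $4$, divisors split off $\one(-1)^{\oplus4}$ from $\h^1(E)^{\otimes2}$. The complement is finite-dimensional and has no cohomology, so it vanishes \cite{Ki}. Thus
\begin{equation}\label{eq:square}
\h^1(E)^{\otimes2}\simeq\one(-1)^{\oplus4}.
\end{equation}
Hence $\h(Z)$ is a summand of a finite sum $\bigoplus P_j$, where $P_{2i}$ is a sum of copies of $\one(-i)$ and $P_{2i+1}$ is a sum of copies of $\h^1(E)(-i)$. By duality and \eqref{eq:square}, $\Hom(P_j,P_{j'})=0$ for $j'>j$. Each $\End(P_j)$ is a matrix algebra over a division algebra. So every idempotent is conjugate to a diagonal one, which gives \eqref{eq:dec}. Property (B1) follows, as it holds for a point and for $E$.

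Fix $i$ and put $C=E^{b_{2i-1}/2}$. In \eqref{eq:dec}, only the summands $\h^1(E)(1-i)$ contribute algebraically trivial cycles of codimension $i$. Clearing denominators gives homomorphisms
\begin{equation}\label{eq:uw}
u\colon C(k)\to\CH^i(Z)_\alg,\qquad w\colon\CH^i(Z)_\alg\to C(k),
\end{equation}
whose two composites are multiplication by an integer $N\neq0$. Their components are induced by integral correspondences between $Z$ and $E$. Both groups are divisible, so $u$ and $w$ are surjective. The kernel of $w$ is $u(C[N](k))$, which is finite.

For a regular homomorphism $\phi$, the composite $\phi u$ is a homomorphism of abelian varieties. The subgroup schemes $\ker(\phi u)\subset C$ are stable under finite intersections, so there is a smallest one, $C_0$. Since $u$ is surjective, the corresponding regular homomorphism onto $Ab^i=C/C_0$ is universal. Its kernel and $C_0$ are finite, because $w$ is regular. This proves (B2).

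By \eqref{eq:square}, the exterior products $a\times b\in\CH_0(E^2)$, for $a,b\in\Pic^0(E)$, are killed by a fixed integer. They vanish because $\Pic^0(E)$ is divisible. Since $u$ is surjective for each $i$, all exterior products of algebraically trivial cycles on $Z$ vanish. Restricting to the diagonal gives (B4).
\end{proof}

\subsection{Distinguished cycles as Galois invariants}
As $A$ is isogenous to $E^2$, Proposition \ref{prop:bir}(c) shows that Lemma \ref{lem:ab} applies to $Y=K_n(A)$ and to $Y\times E$.

\begin{proposition}\label{prop:section}
The variety $Y=K_n(A)$ satisfies \textup{(B3)}.
\end{proposition}

\begin{proof}
By (B1), we need a graded subalgebra which contains the Chern classes and maps isomorphically onto $\overline\CH{}^*(Y)_\QQ$. Write $A=\cA_t$ as in \eqref{eq:MB}, and let $F=\Fp(t)\subset k$. Then $Y$ is defined over $F$. By \eqref{eq:dec} over $\overline F$, the ring $\overline\CH{}^*(Y)_\QQ$ is the same over $\overline F$ and over $k$. So we may assume that $k=\overline F$. Put $\Gamma=\operatorname{Aut}(k/F)$ and
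\[
\DCH^*(Y):=\bigl(\CH^*(Y)_\QQ\bigr)^\Gamma .
\]
This is a graded subalgebra containing the Chern classes.

The family $K_n(\cA)\to\PP^1_{\Fp}$ is smooth and proper, and its base is simply connected. So $\Gamma$ acts trivially on the $\ell$-adic cohomology of $Y$ and of $Y\times E$, hence on their cycles modulo numerical equivalence. Averaging a cycle over its finite orbit shows that $\DCH^*(Y)\to\overline\CH{}^*(Y)_\QQ$ is surjective.

Let $\alpha\in\DCH^i(Y)$ be numerically trivial, and let $w_j\in\CH^*(Y\times E)$ be the components of the map $w$ in \eqref{eq:uw}. For $g\in\Gamma$, the cycle $gw_j-w_j$ is numerically trivial. By (B1) and (B4) for $Y\times E$, its product with $\alpha\times E$ is zero. Hence $w_j(\alpha)$ lies in $(E(k)_\QQ)^\Gamma=E(F)_\QQ$. But $E(F)=E(\Fp)$, since every map $\PP^1\to E$ is constant, and this group is torsion. So $w(\alpha)=0$, and therefore $\alpha=0$.
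\end{proof}

\subsection{Proof of Theorems \ref{main1}$(iii)$ and \ref{main2}$(iii)$}
In the K3 case, $\h(X)$ is of Tate type by Proposition \ref{prop:bir} and Lemma \ref{lem:K3}. The assertions on numerical equivalence and cycle class maps hold for each $\one(-i)$, hence for $X$. Lemma \ref{lem:ab} gives (B1), (B2) and (B4), and (B3) holds with $\DCH^*(X)=\CH^*(X)_\QQ$.

In the abelian case, Lemma \ref{lem:ab} applies to $X$ by Proposition \ref{prop:bir}. It gives (B1), (B2), (B4) and the decomposition \eqref{eq:dec}, whose crystalline realization is full Shioda supersingularity. Comparing \eqref{eq:dec} for $X$ and for $E^g$ shows that $\h(X)$ is a summand of $\h(E^g)$ for large $g$. Property (B3) passes from $Y$ to $X$ by Proposition \ref{prop:bir}(b). Rational chain connectedness is Proposition \ref{prop:RCC}.\qed

\end{document}
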